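\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\title{The chromatic number of Kneser graphs of flags of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0ex
\parskip1ex
\maketitle

\begin{abstract}
The vertices of the graph $\Gamma(n,T)$ are the flags of type $T$ of an $n$-set, and its edges join flags in general position. For $|T|=1$ the chromatic number is given by the theorem of Lov\'asz. We study it for arbitrary types. Let $z$ be the least value of $|n-2t|$ for $t\in T$, and let $g$ be the least value of $|n-a-b|$ for $a,b\in T$ with $a<\frac n2<b$. We show that the chromatic number is at least $\min\{z,2g\}+2$, with equality if $z\le 2g$ or $\max T-\min T\le 2\sqrt n-3$. The bound is correct up to a factor $\frac52$ whenever $\min\{a,n-b\}/g$ exceeds a power of $\log(n/g)$ for a pair that attains $g$. For $|T|=2$ we find the chromatic number up to logarithmic factors for all parameters. If the sizes of the small members and of the complements of the large members of the flags are fixed, then, apart from the bipartite and the classical cases, the chromatic number has the order of an iterated logarithm of $n$, and we compute the number of iterations.
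\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A chain of non-empty proper subsets of $[n]$ is called a \emph{flag}, and the cardinalities of its members form its \emph{type}. Two subsets are in \emph{general position} if they are disjoint or cover $[n]$. Two flags are in general position if this holds for each member of the first together with each member of the second. For $\emptyset\ne T\subseteq[n-1]$, Metsch \cite{Metsch} introduced the graph $\Gamma(n,T)$ on the flags of type $T$ in which adjacency means general position. We write $\chi(n,T)$ for its chromatic number. The symbol $\log$ denotes the binary logarithm and $\log_{(h)}$ its $h$-fold iterate.

For $|T|=1$ these are the Kneser graphs. Their independence number is given by the Erd\H os-Ko-Rado theorem, and Lov\'asz \cite{Lovasz} proved that $\chi(n,\{t\})=|n-2t|+2$. For $|T|>1$ the independence number was investigated by Metsch \cite{Metsch}, by Heering \cite{Heering} and, in the language of $\{0,\pm1\}$-vectors, by Frankl and Kupavskii \cite{FK1,FK2}. For flags of vector spaces the chromatic number has been studied as well, see for example \cite{DMW,HMTW}. The aim of this paper is to extend the theorem of Lov\'asz to flags of sets.

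Two parameters of the type govern the answer:
\[
z:=\min_{t\in T}|n-2t|,\qquad g:=\min\{|n-a-b| : a,b\in T,\ a<\tfrac n2<b\}.
\]
Here $g=\infty$ if there is no such pair. We call $T$ \emph{mixed} if $z>0$ and $0<g<\infty$. The other types give bipartite graphs or blow-ups of Kneser graphs. For a mixed type we choose any pair $a,b$ that attains $g$ and put
\[
u:=\min\{a,n-b\},\qquad v:=\max\{a,n-b\}=u+g.
\]

\begin{theorem}\label{main1}
For all $n\ge2$ and $\emptyset\ne T\subseteq[n-1]$ we have
\[
\min\{z,2g\}+2\le\chi(n,T)\le z+2.
\]
The lower bound is attained in each of the following cases.
\begin{enumerate}
\item $z\le 2g$.
\item $\max T-\min T\le 2\sqrt n-3$.
\item $T$ is mixed and $(g+1)(n-2v+2)\le n+1$.
\end{enumerate}
\end{theorem}

Thus the formula of Lov\'asz persists for $z\le2g$, and by (b) this range can not be enlarged in general. For comparison, the Erd\H os-Ko-Rado theorem for flags in \cite[Theorem 1.1]{Metsch} concerns types with $z\le g$. The next result shows that the lower bound has the right order in a much larger range.

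\begin{theorem}\label{main2}
For every mixed type we have $\chi(n,T)\le\lceil gn/u\rceil+1$. If moreover $u\ge 10^4\,g\,\lceil\log(n/g)\rceil^6$, then $\chi(n,T)\le 5g+1$, and hence $\chi(n,T)<\frac52(\min\{z,2g\}+2)$.
\end{theorem}

When $u$ is small, the chromatic number can be much larger than $\min\{z,2g\}+2$. The last two theorems describe this. The first of them covers, up to duality, all mixed types with two elements.

\begin{theorem}\label{main3}
There are absolute constants $c_1,c_2>0$ such that for all positive integers $n,a,b$ with $a<\frac n2<b$ and $a+b<n$ we have
\[
\frac{c_1\kappa}{\log(2\kappa)}\le\chi(n,\{a,b\})\le c_2\kappa\log n,\quad\text{where}\quad \kappa:=\min\Big\{2b-n,\ \frac{(n-a-b)(n-b)}{a}\Big\}.
\]
\end{theorem}

For the final result let $I$ and $J$ be disjoint non-empty finite sets of positive integers. List $I\cup J$ in increasing order and cut the list into maximal \emph{runs} $R_1,\dots,R_r$, each contained in $I$ or in $J$. Put $u_j:=\max R_j$, and for $j<r$ put $v_j:=\min R_{j+1}$ and $g_j:=v_j-u_j$.

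\begin{theorem}\label{main4}
Let $k:=\max_{j<r}\big(\lceil u_j/g_j\rceil+r-1-j\big)$. For fixed $I,J$ and $n\to\infty$ we have
\[
\chi\big(n,I\cup\{n-t:t\in J\}\big)=\Theta\big(\log_{(2k)}n\big).
\]
\end{theorem}

For example, $\chi(n,\{a,n-a-1\})$ has order $\log_{(2a)}n$ for fixed $a$, whereas it is equal to $4$ when $2a+4\le n\le 2a+2\sqrt n-2$.

The closest earlier results concern the case $a=1$. The graph $\Gamma(n,\{1,b\})$ is a subgraph of a universal graph for local colorings. For fixed $n-b$, such graphs have chromatic number of order $\log\log n$ by Erd\H os, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress \cite{EFHKRS}. Cherkashin \cite{Cherkashin} found the same order for a graph on $\{0,\pm1\}$-vectors that contains $\Gamma(n,\{1,n-2\})$. Iterated logarithms are known from shift graphs \cite{EH} and type-graphs \cite{AKRR}. The factor $2$ in $2g$ has a counterpart in the topological bounds for the local chromatic number in \cite{ST,STV}.

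Section 2 describes adjacency in a convenient form, and Section 3 constructs colorings. Theorems \ref{main1} and \ref{main2} are proved in Section 4, Theorem \ref{main3} in Section 5 and Theorem \ref{main4} in Section 6. We do not obtain the exact value for all types. Section 7 lists what remains open.

\section{Basic observations}

If $z=0$ or $g=0$, then two elements of $T$, possibly equal, have sum $n$. In this case $\Gamma(n,T)$ is bipartite and has edges \cite[Lemma 2.1]{Metsch}, so $\chi(n,T)=2$ and Theorem \ref{main1} holds. From now on we assume that $z,g>0$.

\begin{notation}
The \emph{level} of $t\in T$ is $\min\{t,n-t\}$. Distinct elements of $T$ have distinct levels. The levels are of two \emph{kinds}, forming the sets
\[
I:=\{\ell<\tfrac n2:\ell\in T\}\quad\text{and}\quad J:=\{\ell<\tfrac n2:n-\ell\in T\}.
\]
We define $R_j,u_j,v_j,g_j$ as in the introduction, with $r=1$ if $I$ or $J$ is empty. Then $z=n-2u_r$ and $g=\min_{j<r}g_j$, and for a mixed type $(u,v)$ is one of the pairs $(u_j,v_j)$.

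Let $f$ be a flag of type $T$. For $\ell\in I$ let $S_\ell(f)$ be its member of size $\ell$. For $\ell\in J$ let $S_\ell(f)$ be the complement of its member of size $n-\ell$. A family of $\ell$-sets $S_\ell$, $\ell\in I\cup J$, comes from a flag if and only if sets of the same kind are nested and sets of different kinds are disjoint.
\end{notation}

\begin{lemma}\label{adjacent}
Two flags $f,f'$ of type $T$ are adjacent if and only if
\begin{enumerate}
\item $S_{u_r}(f)\cap S_{u_r}(f')=\emptyset$, and
\item $S_{u_j}(f)\subseteq S_{v_j}(f')$ and $S_{u_j}(f')\subseteq S_{v_j}(f)$ for all $j<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a member of $f$ of level $k$ and a member of $f'$ of level $\ell\ge k$. If the levels have the same kind, general position means $S_k(f)\cap S_\ell(f')=\emptyset$. Otherwise it means $S_k(f)\subseteq S_\ell(f')$. So (a) and (b) are necessary.

Conversely, (b) implies all the required inclusions, since sets of the same kind are nested. If $k$ and $\ell$ have the same kind, then one of $S_k(f)$ and $S_\ell(f')$ lies in $S_{u_r}(f)$ and the other in $S_{u_r}(f')$. They are therefore disjoint by (a).
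\end{proof}

\begin{corollary}\label{kneser}
We have $\chi(n,T)\le z+2$, with equality if $g=\infty$.
\end{corollary}
\begin{proof}
The map $f\mapsto S_{u_r}(f)$ is a homomorphism onto the Kneser graph on the $u_r$-subsets of $[n]$, whose chromatic number is $z+2$ by \cite{Lovasz}. If $g=\infty$, then $r=1$ and two flags are adjacent exactly when their images are.
\end{proof}

For a mixed type we write $A:=S_u(f)$ and $C:=S_v(f)$, and we use $A',C'$ for a second flag $f'$. We always have $A\cap C=\emptyset$. If $f$ and $f'$ are adjacent, then
\begin{equation}\label{edge}
A\subseteq C',\qquad A'\subseteq C,\qquad C\cap C'=\emptyset.
\end{equation}
For $|T|=2$, condition \eqref{edge} is equivalent to adjacency.

\section{Examples of colorings}

In this section $T$ is mixed. Given a linear order on $[n]$, the flags for which $A\cup C$ starts with an element of $A$ form an independent set. Sets of this form occur in \cite{FK1} and \cite[Section 3]{Metsch}, and covering problems for linear orders go back to Dushnik \cite{Dushnik} and Spencer \cite{Spencer}. The point of the next lemma is that it is enough to cover one end of every edge.

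\begin{lemma}\label{orders}
Suppose that there are $m$ linear orders on $[n]$ with the following property. Whenever $D\subseteq S\subseteq[n]$ with $|S|=2v$ and $|D|=2g$, the first element of $S$ lies outside $D$ in at least one of the orders. Then $\chi(n,T)\le m+1$.
\end{lemma}
\begin{proof}
If $\min A<\min C$ in some order, give the flag the number of one such order as its color. All other flags get color $0$. Two adjacent flags of the same non-zero color would give, by \eqref{edge},
\[
\min A<\min C\le\min A'<\min C'\le\min A.
\]
Now consider any two adjacent flags, and put $S:=C\cup C'$ and $D:=S\setminus(A\cup A')$. In some order the first element of $S$ lies in $A\cup A'$, so one of the two flags has a non-zero color.
\end{proof}

\begin{proposition}\label{simple}
\begin{enumerate}
\item If $(g+1)(n-2v+2)\le n+1$, then $\chi(n,T)\le2g+2$.
\item $\chi(n,T)\le\lceil gn/u\rceil+1$.
\item $\chi(n,T)\le 8(gv/u)\ln n+2$.
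\end{enumerate}
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{orders}.

(a) There is room in $[n]$ for $g$ disjoint sets of size $n-2v+2$ and one further disjoint set of size $n-2v+1$. For each of the first $g$ sets take two orders that start with this set and run through it in opposite directions. For the last set take one order that starts with it. A $2v$-set $S$ misses only $n-2v$ elements, so its first elements in these $2g+1$ orders are distinct. One of them lies outside $D$.

(b) Put $\ell:=\lceil u/g\rceil$ and partition $[n]$ into $\lceil n/\ell\rceil\le\lceil gn/u\rceil$ parts of size at most $\ell$. For each part take an order that starts with it. The parts that meet $D$ contain at most $2g\ell<2v$ elements. Hence some part meets $S$ but not $D$.

(c) Put $e:=\min\{u,g\}$. It suffices that for all disjoint sets $D$ and $E$ of sizes $2g$ and $2e$, the set $D\cup E$ starts in $E$ in some order, since we can choose $E\subseteq S\setminus D$. A random order has this property with probability $e/(e+g)\ge u/(2v)$, and there are fewer than $n^{4g}$ pairs $(D,E)$. By the union bound, $\lceil 8(gv/u)\ln n\rceil$ orders suffice.
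\end{proof}

To obtain a number of colors that does not depend on $n/u$, we replace the minima in the proof of Lemma \ref{orders} by more flexible functions. A \emph{selector} is a map $s$ that assigns to every $X\subseteq[n]$ an element of $X\cup\{\infty\}$, such that $X\subseteq Y$ implies $s(X)\ge s(Y)$.

\begin{lemma}\label{selectors}
Let $s_1,\dots,s_m$ be selectors. Suppose that adding one element to a set changes at most two of their values, and that more than $4g$ of the values are finite on every $u$-set. Then $\chi(n,T)\le m+1$.
\end{lemma}
\begin{proof}
Give a flag a color $c$ with $s_c(A)<s_c(C)$ if there is one, and color $0$ otherwise. As before, adjacent flags do not have the same non-zero color.

Assume that two adjacent flags have color $0$. Since $|C'\setminus A|=|C\setminus A'|=g$, at most $4g$ indices $c$ satisfy $s_c(A)\ne s_c(C')$ or $s_c(A')\ne s_c(C)$. For some other index $c$ the value $s_c(A)$ is finite, and
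\[
s_c(A)\ge s_c(C)=s_c(A')\ge s_c(C')=s_c(A).
\]
This gives an element of $A\cap C$, a contradiction.
\end{proof}

Choosing labelled elements of a set so that few of them change when the set changes is known as memoryless worker-task assignment. Berger, Kuszmaul, Polak, Tidor and Wein \cite{BKPTW} achieve polylogarithmically many changes when every element must be chosen. We choose only a small part of the elements, and this allows two changes.

\begin{proposition}\label{five}
Let $d:=\lceil\log(n/g)\rceil$. If $u\ge10^4gd^6$, then $\chi(n,T)\le5g+1$.
\end{proposition}
\begin{proof}
We have $d\ge2$, since $n>2g$. Put
\[
L:=2d,\qquad R:=16d,\qquad M:=Rd,\qquad \Delta:=dLM.
\]
Take $g$ complete binary trees with $2^d$ leaves each and number the leaves $1,\dots,g2^d$ from left to right. We identify a node with the set of leaves below it. Roots have depth $0$.

\emph{Step 1. Weights.} Let $X\subseteq[n]$. We define a weight $w_X(B)$ for every node $B$, and put $q_X(B):=\lfloor w_X(B)/L\rfloor$. A leaf has weight $1$ if it lies in $X$ and weight $0$ otherwise. A node $B$ with children $B_1,B_2$ has weight
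\[
w_X(B):=w_X(B_1)-q_X(B_1)+w_X(B_2)-q_X(B_2).
\]
By induction on the height, $w_X(B)\ge(1-1/L)^d|X\cap B|\ge\frac12|X\cap B|$. Also, $w_X(B)$ is at most the sum of the weights in any partition of $B$ into nodes.

When an element is added to $X$, the weights on the path from this leaf to the root grow by one, up to and including the first node at which $q_X$ grows. No other weight changes. Hence at most one of the numbers $q_X(B)$ changes, and it grows by one.

For $i\in B$ let $\PP(B,i)$ be the set of maximal nodes contained in $\{j\in B:j<i\}$. These are at most $d$ nodes, and they partition this set. Put
\[
W_X(B,i):=\sum_{B'\in\PP(B,i)}w_X(B').
\]
We need two properties of these sums.
\begin{itemize}
\item[(i)] If $B'\subseteq B$ are nodes containing $i$, then $W_X(B',i)\le W_X(B,i)$. This holds because $\PP(B',i)\subseteq\PP(B,i)$.
\item[(ii)] If $i'<i$ are consecutive elements of $X\cap B$, then $W_X(B,i)\le W_X(B,i')+1$. This holds because $\PP(B,i')$ together with the leaves $i',\dots,i-1$ refines $\PP(B,i)$.
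\end{itemize}

\emph{Step 2. Pointers.} A \emph{slot} is a pair $(B,\lambda)$, where $B$ is an inner node, say of depth $\delta$, and $\lambda$ is an integer with $\delta R<\lambda\le(\delta+1)R$. Thus $\lambda\in[M]$. The slots whose nodes contain a given leaf have distinct values of $\lambda$, and their nodes are non-increasing in $\lambda$. For a slot $(B,\lambda)$ and $i\in B$ put
\[
V_X(B,\lambda,i):=LM\sum_{B'\in\PP(B,i)}\Big\lfloor\frac{q_X(B')+M-\lambda}{M}\Big\rfloor.
\]
The contribution of $B'$ differs from $w_X(B')$ by less than $LM$. Therefore
\[
|V_X(B,\lambda,i)-W_X(B,i)|<\Delta.
\]
The \emph{pointer} of the slot is the least $i\in X\cap B$ with $V_X(B,\lambda,i)\ge2\lambda\Delta$, or $\infty$ if there is none. As $V_X$ is monotone in $X$, the pointer is a selector.

If the pointer is $i<\infty$, then
\begin{equation}\label{window}
(2\lambda-1)\Delta<W_X(B,i)\le(2\lambda+1)\Delta.
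\end{equation}
The first inequality is immediate, and it shows that $i$ has a predecessor in $X\cap B$. The second follows from (ii), because this predecessor is not the pointer. By (i) and \eqref{window}, no two slots have the same finite pointer.

Now add an element $e$ to $X$. Suppose that $q_X(B')$ grows, so $e\in B'$. This affects the function $V_X(B,\lambda,\cdot)$ only if $B'\subseteq B$ and the new value of $q_X(B')$ is congruent to $\lambda$ modulo $M$. At most one slot satisfies both conditions. The pointer of any other slot either stays the same or becomes $e$, and the latter happens for at most one slot. So at most two pointers change.

\emph{Step 3. Heavy nodes.} Put $\Lambda:=(4M+2)\Delta+1$, so $3\Lambda\le10^4d^6$. Call a node $B$ \emph{heavy} if $|X\cap B|\ge\Lambda$. The last element $i$ of $X$ in a heavy node satisfies $W_X(B,i)\ge(2M+1)\Delta$. Hence all $R$ slots at a heavy node have finite pointers.

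Let $|X|=u$ and let $h$ be the number of heavy nodes. The maximal nodes that are not heavy cover $X$, and each of them is a root or a child of a heavy node. Hence $3g\Lambda\le u<(g+2h)\Lambda$, so $h>g$.

\emph{Step 4. Labels.} Give every slot an independent random label from $[5g]$. The probability that the slots at some $g$ inner nodes receive at most $4g$ distinct labels is at most
\[
\binom{g2^d}{g}\binom{5g}{g}\Big(\frac45\Big)^{gR}<\big(2^{d+6}\,2^{-4d}\big)^g\le1.
\]
Fix a labelling for which this does not happen, and let $s_c(X)$ be the minimum of the pointers of the slots with label $c$. By Steps 2 and 3, the selectors $s_1,\dots,s_{5g}$ satisfy the hypotheses of Lemma \ref{selectors}.
\end{proof}

\section{The topological method}

We use the Borsuk-Ulam theorem in the following form: a continuous map $\Phi$ from a sphere of dimension $d$ to $\R^m$ with $m\le d$ satisfies $\Phi(x)=\Phi(-x)$ for some $x$, see \cite{Matousek}. As in the proofs of the theorem of Lov\'asz by B\'ar\'any \cite{Barany} and Greene \cite{Greene}, the sphere is put in general position. The new ingredient is one additional coordinate of $\Phi$. It forces degeneracies to occur in pairs, and this gives $2g$ instead of $g$.

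\begin{theorem}\label{lower}
For every mixed type we have $\chi(n,T)\ge\min\{z,2g\}+2$.
\end{theorem}
\begin{proof}
Put $d:=\min\{z,2g\}$, so $d+2\le n$. For $x\in\R^n$ let $x_{(1)}\ge\dots\ge x_{(n)}$ be its coordinates in decreasing order. A flag $f$ \emph{fits} $x$ if $x_i\ge x_j$ whenever $i\in X$ and $j\notin X$ for some $X\in f$. Every vector is fitted by a flag of type $T$. Define
\[
\mu(x):=\min_{j<r}\big(x_{(u_j)}-x_{(v_j+1)}\big),
\]
and call $x$ \emph{good} if $\mu(x)>0$, $\mu(-x)>0$ and $x_{(u_r)}>x_{(n-u_r+1)}$.

Suppose that $x$ is good, that $f$ fits $x$ and that $f'$ fits $-x$. We claim that $f$ and $f'$ are adjacent. One of $S_{u_r}(f)$ and $S_{u_r}(f')$ carries $u_r$ largest coordinates of $x$ and the other carries $u_r$ smallest ones, so they are disjoint. For $j<r$, the sets $S_{u_j}(f)$ and $S_{v_j}(f')$ either both carry largest coordinates or both carry smallest coordinates. The first is contained in the second, because $\mu(x)>0$ and $\mu(-x)>0$. The same holds with $f$ and $f'$ exchanged, and the claim follows from Lemma \ref{adjacent}.

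Next we show that the vectors $x$ with $\mu(x)=\mu(-x)$ that are not good lie in finitely many subspaces of codimension at least $d+2$. Let $\pi$ be a permutation with $x_{\pi(1)}\ge\dots\ge x_{\pi(n)}$. The linear forms $\lambda_i:=x_{\pi(i)}-x_{\pi(i+1)}$, $i\in[n-1]$, are independent and non-negative at $x$. For suitable $j,k<r$ the equation $\mu(x)=\mu(-x)$ reads
\begin{equation}\label{balance}
\sum_{i=u_j}^{v_j}\lambda_i=\sum_{i=n-v_k}^{n-u_k}\lambda_i.
\end{equation}
The two ranges of summation are disjoint, since $v_j,v_k<\frac n2$. If both sides are zero, then $g_j+g_k+2\ge2g+2$ of the forms vanish at $x$. Otherwise, as $x$ is not good, the $z+1$ forms $\lambda_i$ with $u_r\le i\le n-u_r$ vanish at $x$. Equation \eqref{balance} is independent of these, because it involves $\lambda_{u_j}$ and $u_j<u_r$. So we have $z+2$ independent equations in this case.

Choose a subspace of dimension $d+2$ of $\R^n$ that meets each of these finitely many subspaces only in $0$. Let $\Sigma$ be its unit sphere, which has dimension $d+1$. Assume that $\Gamma(n,T)$ has a proper coloring with $d+1$ colors, all of which we may assume to occur. Let $K_c$ be the set of vectors that are fitted by a flag of color $c$. These sets are closed and cover $\R^n$. The Borsuk-Ulam theorem, applied to
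\[
\Phi(x):=\big(\mu(x),\dist(x,K_1),\dots,\dist(x,K_d)\big),
\]
gives $x\in\Sigma$ with $\Phi(x)=\Phi(-x)$. This vector is good. For $c\le d$ we have $x\in K_c$ if and only if $-x\in K_c$. If this holds for no $c\le d$, then $x,-x\in K_{d+1}$. In both cases we find two adjacent flags of the same color, a contradiction.
\end{proof}

\textbf{Proof of Theorems \ref{main1} and \ref{main2}.}
Types that are not mixed were settled in Section 2. For mixed types, the two bounds of Theorem \ref{main1} are Theorem \ref{lower} and Corollary \ref{kneser}, and they agree in case (a). Case (c) follows from Proposition \ref{simple} (a). In case (b) we have
\[
(g+1)+(n-2v+2)=n-u-v+3=b-a+3\le2\sqrt n.
\]
Thus $(g+1)(n-2v+2)\le n$, and (c) applies. Theorem \ref{main2} follows from Propositions \ref{simple} (b) and \ref{five} together with $\chi(n,T)\le z+2$. \qed

\begin{remarks}
\begin{enumerate}
\item The graph $\Gamma(n,T)$ is bipartite if and only if $z=0$ or $g=0$. Its chromatic number is $3$ if and only if $z=1$ and $g>0$.
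\item Problems 1 and 2 of \cite{Metsch} ask for some chromatic numbers with $n=8$ and $n=9$, although the context suggests that independence numbers are meant. Theorem \ref{main1} answers them as stated. It gives $\chi(8,\{2,5\})=4$, $\chi(9,\{1,6\})=5$ and $\chi(9,\{2,6\})=4$, and the other two listed graphs are bipartite.
\end{enumerate}
\end{remarks}

\section{The chromatic number of $\Gamma(n,\{a,b\})$}

In this section $T=\{a,b\}$ with $a<\frac n2<b$ and $a+b<n$. Thus $u=a$, $v=n-b$, $z=n-2v$ and $\kappa=\min\{z,gv/u\}$. We regard the vertices as the pairs $(A,C)$ of disjoint sets of sizes $u$ and $v$, with adjacency given by \eqref{edge}.

Given a coloring with few colors, we choose $A$ and then build $C$ so that every color is excluded. For linear orders and $u=1$ this is the idea of Dushnik's lower bound \cite{Dushnik}. For arbitrary colorings we need the Borsuk-Ulam theorem to find $A$, and the following lemma to build $C$.

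\begin{lemma}\label{sampling}
Let $\Omega$ be a finite probability space, let $H\subseteq\Omega^N$ have product measure $h>0$, and let $L\ge2$ be an integer. Let $Y_1,\dots,Y_N$ be independent random sets, each consisting of the values of $L$ independent samples from $\Omega$. Then
\[
\E\,\min_{\xi\in H}|\{i:\xi_i\notin Y_i\}|\le\frac1{(L-1)h}.
\]
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\gamma$ be the right hand side. For $\omega\in\Omega$ let $h\rho(\omega)$ be the measure of the section of $H$ with first entry $\omega$. Then $\E\rho=1$, and $R:=\max\rho$ satisfies $R\le1/h$.

Let $\rho^*$ be the maximum of $\rho$ on $Y_1$. As first entry of $\xi$ we can take the best element of $Y_1$ at no cost, or the best element of $\Omega$ at cost at most one. By induction the expectation in question is at most $\gamma\,\E\varphi(\rho^*)$, where
\[
\varphi(t):=\min\{1/t,B\}\quad\text{and}\quad B:=1/\gamma+1/R.
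\]
Note that $BR=(L-1)hR+1\le L$. For $0\le t<1$ we have $\varphi(t)-1\le\varphi(t)(1-t)\le B(1-t)$. For $1\le t\le R$ we have $\varphi(t)-1\le-(t-1)/R$.

Put $p:=\Pr(\rho<1)$ and $\varepsilon:=\E(1-\rho)_+=\E(\rho-1)_+$. The inequality $\rho^*<1$ requires $\rho<1$ for all samples, so $\E(1-\rho^*)_+\le\varepsilon p^{L-1}$. The event that exactly one sample has $\rho\ge1$ shows that $\E(\rho^*-1)_+\ge L\varepsilon p^{L-1}$. Hence
\[
\E\varphi(\rho^*)\le1+\varepsilon p^{L-1}(B-L/R)\le1.\qedhere
\]
\end{proof}

\begin{proposition}\label{quadratic}
Let $v\ge32u$, $m:=\chi(n,\{a,b\})$ and $K:=\lceil\log(16m)\rceil$. Then
\[
mK>\min\Big\{z,\frac{v^2}{1024u}\Big\}.
\]
\end{proposition}
\begin{proof}
Assume the contrary, and fix a proper coloring with $m$ colors. Gale's lemma \cite[Section 3.5]{Matousek} provides $2v+z=n$ points on the $z$-dimensional sphere such that every open hemisphere contains at least $v$ of them. Hence $\R^n$ has a subspace of dimension $z+1$ in which every non-zero vector has at least $v$ positive coordinates. By compactness, this subspace contains a sphere $\Sigma$ of dimension $z$ about the origin on which every vector has at least $v$ coordinates that are at least $2$. Put $\psi(t):=\min\{1,\max\{0,t\}\}$.

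\emph{Step 1. Random $u$-sets.} For $x\in\Sigma$ let $P_x$ be the distribution on $[n]$ with probabilities proportional to $\psi(x_i-1)$. No element has probability more than $1/v$. Call a sequence $\xi\in[n]^{4u}$ \emph{rich} if it has at least $u$ distinct entries, and then let $A(\xi)$ be the set of its first $u$ distinct entries.

When we sample independently from $P_x$, the expected time until $u$ distinct values have appeared is at most $2u$. So a sequence of $4u$ samples is rich with probability at least $\frac12$. Let $\nu_x$ be the distribution of $A(\xi)$, given that $\xi$ is rich. It depends continuously on $x$.

\emph{Step 2. Balancing.} For a color $c$ and $u$-sets $A,A'$ define
\[
\omega_c(A,A',x):=\max_C\,\min_{i\in C}\psi(-x_i).
\]
Here $C$ runs over the sets containing $A'$ for which $(A,C)$ is a vertex of color $c$, and an empty maximum is $0$. At least one of the numbers $\omega:=\omega_c(A,A',x)$ and $\omega':=\omega_c(A',A,-x)$ is zero. Otherwise there would be vertices $(A,C)$ and $(A',C')$ of color $c$ with $A'\subseteq C$ and $A\subseteq C'$, such that $x$ is negative on $C$ and positive on $C'$. These vertices would be adjacent. For $k\in[K]$ put
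\[
h_c(A,x):=\E_{A'\sim\nu_{-x}}\big(1-\omega_c(A,A',x)\big),\qquad
\Phi_{c,k}(x):=\E_{A\sim\nu_x}\psi\big(2-2^kh_c(A,x)\big).
\]
The $mK\le z$ functions $\Phi_{c,k}$ are continuous on $\Sigma$. By the Borsuk-Ulam theorem we can fix $x\in\Sigma$ with $\Phi_{c,k}(x)=\Phi_{c,k}(-x)$ for all $c$ and $k$.

Fix $c$ and $k$, and let $\Phi$ be this common value. Let $A\sim\nu_x$ and $A'\sim\nu_{-x}$ be independent. Write $h:=h_c(A,x)$, $h':=h_c(A',-x)$, $F:=\psi(2-2^kh)$ and $F':=\psi(2-2^kh')$. We have $(1-\omega)+(1-\omega')\ge1$, and $F>0$ implies $h<2^{1-k}$. Therefore
\[
\Phi^2=\E(FF')\le\E\big(F(1-\omega)\big)+\E\big(F'(1-\omega')\big)=\E(Fh)+\E(F'h')\le2^{2-k}\Phi.
\]
Since $F=1$ when $h\le2^{-k}$, we obtain
\begin{equation}\label{tail}
\Pr_{A\sim\nu_x}\big(h_c(A,x)\le2^{-k}\big)\le2^{2-k}.
\end{equation}
This is trivially true for $k=0$ as well.

\emph{Step 3. The choice of $A$.} Write $h_c:=h_c(A,x)$. By \eqref{tail}, the probability that $h_c\le2^{-K}$ for some $c$ is at most $\frac14$. Also, the expectation of $1/h_c$ restricted to the event $h_c>2^{-K}$ is at most $\sum_{k=0}^{K-1}2^{k+1}2^{2-k}=8K$. By Markov's inequality we can fix a set $A$ in the support of $\nu_x$ such that all $h_c$ are positive and
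\[
\sum_c1/h_c\le16mK.
\]

\emph{Step 4. The choice of $C$.} Let $\Omega:=\{i:x_i<-1\}$ with the distribution $P_{-x}$. This set has at least $v$ elements and is disjoint from $A$. Let $H_c$ be the set of rich sequences $\xi\in\Omega^{4u}$ with $\omega_c(A,A(\xi),x)<1$. Its measure is at least $h_c/2$.

We apply Lemma \ref{sampling} to every $H_c$, with $N=4u$, with $L:=\lfloor v/(8u)\rfloor$ and with the same random sets $Y_i$. Their union $Y$ has at most $v/2$ elements, and $L-1\ge v/(16u)$. Thus the expected number of elements that must be added to $Y$ in order to include the entries of one sequence from each $H_c$ is at most
\[
\sum_c\frac{32u}{vh_c}\le\frac{512mKu}{v}\le\frac v2.
\]
Hence some $v$-set $C\subseteq\Omega$ contains the entries of a sequence from $H_c$ for every $c$.

Let $c$ be the color of the vertex $(A,C)$. As $\psi(-x_i)=1$ for $i\in\Omega$, we have $\omega_c(A,A(\xi),x)=1$ for every rich sequence $\xi$ with entries in $C$. So none of these sequences lies in $H_c$, a contradiction.
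\end{proof}

\textbf{Proof of Theorem \ref{main3}.}
The upper bound follows from Corollary \ref{kneser} and Proposition \ref{simple} (c). Put $m:=\chi(n,\{a,b\})$. If $v<32u$, then Theorem \ref{lower} gives $m\ge\min\{z,2g\}\ge\kappa/16$. If $v\ge32u$, then Proposition \ref{quadratic} gives $m\lceil\log(16m)\rceil>\kappa/1024$. Since $\kappa\ge1$, either $m>\kappa$ or $\lceil\log(16m)\rceil\le5\log(2\kappa)$. The lower bound follows in all cases. \qed

The two terms in the definition of $\kappa$ meet close to a threshold of the Erd\H os-Ko-Rado problem. The number $i_0$ of \cite[Section 3]{Metsch}, which decides whether the classical example is the only largest one among the independent sets $\mathcal F_i$ constructed there, is negative exactly when $z<g(v-1)/u$.

\section{Types with fixed levels}

We now prove Theorem \ref{main4}. Let $I$, $J$ and $k$ be as in that theorem, let $n>2u_r$ and put $T:=I\cup\{n-t:t\in J\}$.

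The \emph{shift graph} $\mathrm{Sh}(N,s)$ has as vertices the increasing $s$-tuples from $[N]$, and $(y_1,\dots,y_s)$ is adjacent to $(y_2,\dots,y_{s+1})$. Its chromatic number is at least $\log_{(s-1)}N$, see \cite{EH,Linial}. Indeed, from a proper coloring of $\mathrm{Sh}(N,s)$ one gets a proper coloring of $\mathrm{Sh}(N,s-1)$ by assigning to each tuple the set of colors of its extensions to the right.

\begin{proposition}\label{shift}
For $N:=\lfloor n/u_r\rfloor$ there is a homomorphism from $\mathrm{Sh}(N,2k+1)$ to $\Gamma(n,T)$.
\end{proposition}
\begin{proof}
Put $b_j:=k+1-r+j$. Then $b_r=k+1$, and $b_j\ge u_j/g_j$ for $j<r$ by the definition of $k$. Order the set
\[
D_j:=\{1,2,3,\dots\}\times\{1-b_j,\,3-b_j,\,\dots,\,b_j-1\}
\]
lexicographically. It consists of rows of length $b_j$. For $\ell\in R_j$ let $E_\ell$ be the set of the first $\ell$ elements of $D_j$.

Let $j<r$. The set $E_{u_j}$ meets $\lceil u_j/b_j\rceil\le g_j$ rows. The union of its two translates by $(0,1)$ and $(0,-1)$ is an initial segment of $D_{j+1}$ with one more element in each of these rows. So it has at most $v_j$ elements, and
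\begin{equation}\label{translate}
E_{u_j}\pm(0,1)\subseteq E_{v_j}.
\end{equation}
Applying \eqref{translate} twice, with opposite signs, shows that sets $E_\ell$ of the same kind are nested. Sets of different kinds are disjoint, because their second coordinates have different parities. All sets $E_\ell$ lie in $[u_r]\times\{-k,\dots,k\}$.

Regard $[u_r]\times[N]$ as a subset of $[n]$, and map the tuple $(y_{-k},\dots,y_k)$ to the flag with
\[
S_\ell:=\{(\sigma,y_\delta):(\sigma,\delta)\in E_\ell\}.
\]
The image of the adjacent tuple $(y_{1-k},\dots,y_{k+1})$ is obtained by replacing $y_\delta$ with $y_{\delta+1}$. For these two flags, condition (a) of Lemma \ref{adjacent} holds by parity, and condition (b) holds by \eqref{translate}.
\end{proof}

For the upper bound let $U(f)$ be the union of all sets $S_\ell(f)$, so $|U(f)|\le2u_r$. The next lemma shows that some element survives along every walk of length $2k$.

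\begin{lemma}\label{survive}
For every walk $f_{-k},\dots,f_k$ in $\Gamma(n,T)$ some element of $S_{u_r}(f_k)$ lies in all sets $U(f_i)$.
\end{lemma}
\begin{proof}
Choose $j<r$ such that $k=e+r-1-j$ with $e:=\lceil u_j/g_j\rceil$. Consider the $e$ sets $S_{u_j}(f_i)$ for $i=1-e,3-e,\dots,e-1$. Two consecutive ones lie in the $v_j$-set of the flag between them, so at most $g_j$ elements are lost in each step. As $u_j>(e-1)g_j$, the $e$ sets have a common element $p$. It lies in $U(f_i)$ for all $|i|\le e-1$. By Lemma \ref{adjacent} and induction on $s$, it lies in $S_{u_{j+s}}(f_{\pm(e-1+s)})$ for $0\le s\le r-j$. For $s=r-j$ we have $e-1+s=k$.
\end{proof}

\begin{proposition}\label{cv}
We have $\chi(n,T)=O(\log_{(2k)}n)$, where the constant depends only on $I$ and $J$.
\end{proposition}
\begin{proof}
We start with the color reduction of Cole and Vishkin \cite{CV}. For distinct symbols $p,q$ from a set of size $N$, written in binary, let $\delta(p,q)$ consist of the first position where they differ and the digit of $p$ in this position. Then $\delta$ takes at most $2\lceil\log N\rceil$ values, and $\delta(p,q)\ne\delta(q,s)$ whenever $p\ne q\ne s$.

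Consider sequences over $[n]$ whose consecutive entries are distinct. Applying $\delta$ to all consecutive pairs gives a sequence with the same property and one entry less. Doing this $2k-1$ times gives a map $\tau$ on the sequences of length $2k$. It takes $N_0=O(\log_{(2k-1)}n)$ values, and
\[
\tau(p_1,\dots,p_{2k})\ne\tau(p_2,\dots,p_{2k+1}).
\]

Call a labelling of the walks with $s$ vertices \emph{proper} if, for every walk with $s+1$ vertices, its initial and final subwalks with $s$ vertices get different labels. For a walk $f_{1-2k},\dots,f_{2k}$ and $1-k\le i\le k$, let $p_i$ be the least element that Lemma \ref{survive} provides for the subwalk $f_{i-k},\dots,f_{i+k}$. We have $p_i\ne p_{i+1}$, since these elements lie in the disjoint sets $S_{u_r}(f_{i+k})$ and $S_{u_r}(f_{i+k+1})$. Hence $\tau(p_{1-k},\dots,p_k)$ is a proper labelling of the walks with $4k$ vertices.

Each of these subwalks contains $f_0$ and $f_1$, so all $p_i$ lie in $U(f_0)\cap U(f_1)$. Let $Q(f)$ be the set of values of $\tau$ on sequences from $U(f)$. Its size is bounded in terms of $I$ and $J$, and the label of the walk lies in $Q(f_0)\cap Q(f_1)$.

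A proper labelling of the walks with $s\ge3$ vertices yields one of the walks with $s-1$ vertices, by assigning to each walk the set of labels of its extensions to the right. To see this, consider a walk with $s$ vertices. Its label belongs to the set assigned to its initial subwalk, but not to the set assigned to its final subwalk. Extensions to the left work in the same way. We apply each of the two operations $2k-1$ times and obtain a proper labelling of the arcs $(f_0,f_1)$.

The label of an arc is a nested set of depth $4k-2$ built from elements of $Q(f_0)\cap Q(f_1)$. Consequently there is a number $\beta$, depending only on $I$ and $J$, such that at most $\beta$ labels occur on the arcs that enter or leave any one vertex. Moreover, the total number of labels is bounded by a polynomial in $N_0$. Since the labelling is proper, no label occurs both on an arc entering a vertex and on an arc leaving it.

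Given two disjoint sets of at most $\beta$ labels, a random set of labels contains the first and avoids the second with probability at least $4^{-\beta}$. The number of such pairs is bounded by a polynomial in $N_0$. Hence there is a list of $O(\log N_0)$ sets of labels that separates every such pair in this way. Color each vertex by a set from the list that contains the labels of all its outgoing arcs and of none of its incoming arcs. The label of an arc then lies in the color of its tail but not in the color of its head. So the coloring is proper.
\end{proof}

\textbf{Proof of Theorem \ref{main4}.}
Proposition \ref{shift} gives $\chi(n,T)\ge\log_{(2k)}\lfloor n/u_r\rfloor$ for large $n$, and Proposition \ref{cv} gives the matching upper bound. \qed

\section{Open problems}

The exact value of $\chi(n,T)$ is not known to us for most types with $z>2g$ that fail condition (c) of Theorem \ref{main1}. The following questions seem to be the natural next steps.

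Problem 1: Let $g$ and $\varepsilon>0$ be fixed. Is $\chi(n,T)=\min\{z,2g\}+2$ for all mixed types with $u\ge\varepsilon n$ when $n$ is large? For $g=1$ and $z\ge2$ our results leave the values $4$, $5$ and $6$.

Problem 2: How fast must $a$ grow with $n$ for $\chi(n,\{a,n-a-1\})$ to stay bounded? By Proposition \ref{five} the order $\log^6n$ is sufficient. By Proposition \ref{shift} the order $\log^*n$ is necessary, where $\log^*n$ is the number of logarithms needed to bring $n$ down to at most $1$.

Problem 3: Does $\min\{z,\min_{j<r}g_jv_j/u_j\}$ give the chromatic number up to logarithmic factors for every mixed type? The upper bound holds, because the proof of Proposition \ref{simple} (c) applies to each pair $(u_j,v_j)$.

\end{document}
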